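\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\M{\mathbb{M}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\def\P{\mathcal{P}}
\def\R{\mathcal{R}}
\def\bx{\mathbf{x}}
\def\bR{\mathbf{R}}
\def\bS{\mathbf{S}}
\def\bT{\mathbf{T}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Optimal matrix sizes for *-polynomials]{Optimal matrix sizes in von Neumann-type inequalities for *-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

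\begin{abstract}
Courtney and Sherman showed that a noncommutative *-polynomial of degree $d$ reaches its largest norm over all Hilbert space contractions at a matrix of size $2^{d+1}$. We determine the smallest size that works for all such polynomials. For $d\geq 2$ it is $\sum_{j=0}^d 2^{\min(j,d-j)}$. We also find the exact answer for row contractions and for matrix coefficients, and we show that precisely half of this size is needed to test positivity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tuple $S=(S_1,\dots,S_m)$ of Hilbert space operators is a \textit{row contraction} if $\sum S_iS_i^*\leq 1$. Let $\R_m$ be the universal unital $C^*$-algebra of a row contraction $x=(x_1,\dots,x_m)$. Then $\|q(x)\|=\sup_S\|q(S)\|$ for every noncommutative *-polynomial $q$, and $\R_1$ is the universal unital $C^*$-algebra of a contraction.

Courtney and Sherman proved that if $q$ has degree $d$, this supremum is attained on matrices of size $(2m)^{d+1}$ \cite[Theorems 3.1 and 7.2]{CSh}. Their argument descends from those of Choi \cite{Cho} and Fritz, Netzer, and Thom \cite{FNT} for free groups. In the other direction, they found polynomials of degree $2k$ in one contraction that require size $k+1$ \cite[Example 3.2]{CSh}. Related results for general $C^*$-algebras appear in \cite{CS}.

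This paper closes the gap. We show in Theorem \ref{T:norm} that the optimal size is
\begin{equation}\label{E:N}
N_m(d)=\sum_{j=0}^d(2m)^{\min(j,\,d-j)}
\end{equation}
for all $m,d\geq1$ other than $m=d=1$. For a single contraction this is $3\cdot 2^k-2$ when $d=2k$ and $4\cdot2^k-2$ when $d=2k+1\geq 3$. Thus degrees $1,2,3,\dots$ require sizes $1,4,6,10,14,22,30,\dots$. With $\nu\times\nu$ matrix coefficients the optimal size is $\nu N_m(d)$.

The closest earlier work concerns positivity. Helton, Klep, and McCullough define the \textit{test rank} of the solution set of a monic linear matrix inequality as the least matrix size that detects positivity of all $\nu\times\nu$ polynomials of degree $d$. For real polynomials in $g$ symmetric variables they bound it by $\nu\sum_{j\leq\lceil d/2\rceil}g^j$ \cite[Section 1]{HKM}, and their GNS construction \cite[Section 2]{HKM} allows $\lfloor d/2\rfloor$ in place of $\lceil d/2\rceil$. See also \cite{CKP} for optimizers on the noncommutative ball and polydisk. Row contractions are described by such an inequality with $g=2m$. So an upper bound of order $(2m)^{d/2}$ is not new, and our upper bound in odd degree is essentially theirs. What is new is the smaller upper bound in even degree and, above all, the matching lower bound in every degree. In particular the test rank of the row contractions, over $\C$, is exactly $\nu N_m(d)/2$ (Theorem \ref{T:pos}).

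Section \ref{S:main} states the results and proves the upper bounds. For the lower bounds we build a row contraction on a forest, together with a sum of squares identity for its orthogonal polynomials (Section \ref{S:forest}). Joining the leaves by a unitary gives a polynomial whose maximizers satisfy many relations (Section \ref{S:glue}). For a suitable unitary these relations force every maximizer to have full dimension (Section \ref{S:rigid}). Quadratic polynomials in one contraction need a separate example (Section \ref{S:quad}). Two known constructions suggested the shape of the model. The number \eqref{E:N} is the size given by Nisan's rank formula \cite{Nis} for a branching program computing a generic noncommutative form, and for $m=1$ our model is a weighted relative of the glued trees in \cite{CCD}.

Throughout, $g=2m$. A \textit{word} is a monomial in the $g$ letters $x_i,x_i^*$, and $\P_d$ is the span of the words of length at most $d$. We view a tuple $S$ on $\H$ as an operator $\C^m\otimes\H\to\H$ and write
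$$\bS=\begin{pmatrix}0&S^*\\S&0\end{pmatrix}\quad\text{on}\quad(\C^m\otimes\H)\oplus\H,$$
so that $S$ is a row contraction exactly when $\bS\leq1$. The matrix $\bx\in\M_{m+1}(\P_1)$ is defined in the same way. Vectors in the first summand are \textit{sources}, vectors in the second are \textit{targets}, and these are the two \textit{types}. An operator $V$ between Hilbert spaces acts on the corresponding direct sums as $(1\otimes V)\oplus V$, which we also denote by $V$.

\section{Von Neumann-type inequalities with optimal dimension}\label{S:main}

Fix integers $m,d,\nu\geq1$.

\begin{theorem}\label{T:norm}
The least $N$ such that
$$\|q(x)\|=\max\{\|q(M)\|: M\in(\M_N)^m\text{ is a row contraction}\}$$
for every $q\in\M_\nu(\P_d)$ is $\nu N_m(d)$, unless $m=d=1$, in which case it is $1$.
\end{theorem}

\begin{theorem}\label{T:pos}
Consider the least $N$ such that every self-adjoint $p\in\M_\nu(\P_d)$ that is positive on the row contractions in $(\M_N)^m$ is positive on all row contractions. This number is $\nu N_m(d)/2$, unless $m=d=1$, in which case it is $1$.
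\end{theorem}

Both theorems follow from the next two propositions. Note that
$$\tfrac12N_m(2k+1)=\sum_{j\leq k}g^j,\qquad \tfrac12N_m(2k)=\sum_{j<k}g^j+\tfrac12g^k.$$

\begin{proposition}\label{P:upper}
If $Q\in\M_\nu(\P_d)$ is self-adjoint, then $\max\sigma(Q(x))$ is an eigenvalue of $Q(S)$ for some row contraction $S$ on a space of dimension at most $\nu N_m(d)/2$. When $m=d=1$, dimension one suffices.
\end{proposition}

\begin{proposition}\label{P:lower}
Suppose $(m,d)\neq(1,1)$. There is a self-adjoint $Q\in\M_\nu(\P_d)$ with $\max\sigma(Q(x))=1$ such that any row contraction $S$ for which $1$ is an eigenvalue of $Q(S)$ acts on a space of dimension at least $\nu N_m(d)/2$. If $\nu$ is even, we can arrange that
\begin{equation}\label{E:off}
Q=\begin{pmatrix}0&q^*\\q&0\end{pmatrix},\qquad q\in\M_{\nu/2}(\P_d).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{T:norm} and \ref{T:pos}]
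A row contraction can be enlarged by a zero summand, so Proposition \ref{P:upper} with $Q=-p$ gives the upper bound in Theorem \ref{T:pos}. Let $Q$ be as in Proposition \ref{P:lower} and let $N<\nu N_m(d)/2$. By compactness there is $\theta<1$ with $Q(M)\leq\theta$ for all row contractions $M\in(\M_N)^m$. Then $p=\theta-Q$ gives the lower bound. For $Q$ of the form \eqref{E:off} we have $\max\sigma(Q(S))=\|q(S)\|$. So Theorem \ref{T:norm} follows from the two propositions with $2\nu$ in place of $\nu$.
\end{proof}

In even degree we will use Parrott's theorem \cite{Par}: if the operator matrices $(A\ \ B)$ and $\binom AC$ are contractions, then $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ is a contraction for some $D$.

\begin{proof}[Proof of Proposition \ref{P:upper}]
Let $\lambda=\max\sigma(Q(x))$. The GNS construction for $\M_\nu(\R_m)$ gives a row contraction $S$ on a space $\H$ and a unit vector $\xi=(\xi_a)\in\H^\nu$ with $\langle Q(S)\xi,\xi\rangle=\lambda$. Adding a zero summand, we may assume that $\H$ is infinite-dimensional. It is enough to find a row contraction $S'$ on a space of the stated dimension, containing the $\xi_a$, with $\langle Q(S')\xi,\xi\rangle\geq\lambda$. Let $\H_j$ be the span of the vectors $w(S)\xi_a$ for words $w$ of length at most $j$, with $\H_{-1}=0$.

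If $d=2k+1$, let $S'$ be the compression of $S$ to $\H_k$. It is a row contraction, and $w(S')\xi_a=w(S)\xi_a$ for words of length at most $k$. Every nonempty word of length at most $d$ is $u^*\ell v$, where $\ell$ is a letter and $u,v$ have length at most $k$. Hence $\langle Q(S')\xi,\xi\rangle=\lambda$.

Suppose $d=2k$. Let $P$ be the projection onto $\H_{k-1}$, and put $n=\nu g^k/2$. The operators $(1-P)S_i|_{\H_{k-1}}$ vanish on $\H_{k-2}$, so their ranges span a space of dimension at most $m\nu g^{k-1}=n$. The same is true for the $S_i^*$. Thus
$$(1-P)S_i|_{\H_{k-1}}=V_1A_i,\qquad(1-P)S_i^*|_{\H_{k-1}}=V_2B_i$$
for some $A_i,B_i:\H_{k-1}\to\C^n$ and isometries $V_1,V_2:\C^n\to\H_{k-1}^\perp$. For a unitary $\Gamma\in\M_n$, consider
$$S_i^\Gamma=\begin{pmatrix}PS_i|_{\H_{k-1}}&(\Gamma B_i)^*\\A_i&D_i\end{pmatrix}\quad\text{on }\H_{k-1}\oplus\C^n.$$
Regard $S^\Gamma$ as a $2\times2$ block operator. Its first column has the norm of $S|_{\C^m\otimes\H_{k-1}}$, and its first row has the norm of $PS$. By Parrott's theorem we can choose the $D_i$ so that $S^\Gamma$ is a row contraction.

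For a word $w$ of length at most $k$, the vector $w(S^\Gamma)\xi_a$ has first component $Pw(S)\xi_a$. Its second component is $0$, $A_i\eta$, or $\Gamma B_i\eta$, where $\eta$ is independent of $\Gamma$, and $(1-P)w(S)\xi_a$ is correspondingly $0$, $V_1A_i\eta$, or $V_2B_i\eta$. Taking inner products of such vectors, we get a real-affine function $\alpha$ on $\M_n$ with $\alpha(\Gamma)=\langle Q(S^\Gamma)\xi,\xi\rangle$ for unitary $\Gamma$ and $\alpha(V_1^*V_2)=\lambda$. The contraction $V_1^*V_2$ is an average of two unitaries, and one of them satisfies $\alpha(\Gamma)\geq\lambda$.

Finally, if $m=d=1$, then $Q(S)$ is a compression of $Q(U)$ for a unitary dilation $U$ of $S$. By the spectral theorem, $\lambda$ is attained at a point of the unit circle.
\end{proof}

The rest of the paper proves Proposition \ref{P:lower}.

\section{Orthogonal polynomials on a forest}\label{S:forest}

Put $k=\lfloor d/2\rfloor$ and $r=\lceil d/2\rceil-1$. Let $\F_j$ have an orthonormal basis of symbols $w\omega_a$, where $w$ is a word of length $j$ and $a\in\Z/\nu\Z$. We say that $w\omega_a$ lies at \textit{level} $j$ of \textit{tree} $a$. For $j\geq1$ write $\F_j=\F_j^+\oplus\F_j^-$, according to whether the leftmost letter of $w$ is some $x_i$ or some $x_i^*$. Set
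$$\K=\F_0\oplus\dots\oplus\F_k,\qquad\N_j=(\C^m\otimes\F_j)\oplus\F_j,\qquad\omega=(\omega_a)\in\K^\nu.$$

The space $L=\F_r$ plays a special role. List its basis as $b_1,\dots,b_l$, so that $b_j$ lies in tree $j$ modulo $\nu$ and the words beginning with $x_1^*$ come first. If $r\geq1$, let $h=l/g$ be the number of these. If $r=0$, let $h=1$. Let $E$ be the projection of $L$ onto $L_0=\operatorname{span}\{b_1,\dots,b_h\}$. Define an isometry $C:L\to\C^m\otimes L$ by $C=1$ if $m=1$, and
$$Cv=e_1\otimes(1-E)v+e_2\otimes Ev\quad\text{if }m\geq2.$$

We now define two operators on $\bigoplus_{j\leq k}\N_j$. The first, $J$, is zero on $\N_k$, and for $j<k$ it is the isometry $\N_j\to\N_{j+1}$ given by
$$J(e_i\otimes v)=x_iv,\qquad Jv=m^{-1/2}\sum_ie_i\otimes x_i^*v\qquad(v\in\F_j).$$
It interchanges the two types. The second, $\Phi$, is positive. With $\kappa=g^{-k}/2$, it is given by
$$\Phi|_{\N_j}=g^{-j-1}(1\oplus m)\quad(j<k),\qquad
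\Phi|_{\N_k}=\begin{cases}\kappa(CC^*\oplus1)&d\text{ odd},\\0&d\text{ even}.\end{cases}$$
Let $\Phi'=J\Phi J^*$. On $\N_j$ with $j\geq1$, it equals $g^{-j}$ on the targets $\F_j^+$, equals $mg^{-j}$ on the sources $J\F_{j-1}$, and vanishes on the complement. One may think of $\Phi$ and $\Phi'$ as the outgoing and incoming parts of a flow along the trees.

The operators $\Phi$ and $\Phi'$ commute. This needs checking only on $\N_k$ for odd $d$. There $CC^*=1$ if $m=1$, while $\ran C\perp J\F_{k-1}$ if $m\geq2$, because $x_1^*v\in L_0$ and $x_2^*v\perp L_0$.

Let $\Psi=(\Phi+\Phi')^{1/2}$. It preserves levels, types, and trees, and $\ran\Psi=\ran\Phi+\ran J$ contains $\N_j$ for $j<k$. We write $\Psi^{-1}$ for the inverse on $\ran\Psi$, extended by zero on $\ker\Psi$. The self-adjoint operator
$$\bR=\Psi^{-1}(J\Phi+\Phi J^*)\Psi^{-1}$$
interchanges the types, so it comes from a tuple $R$ on $\K$. Since
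\begin{equation}\label{E:lap}
\Psi(1-\bR)\Psi=(1-J)\Phi(1-J^*)\geq0,
\end{equation}
$R$ is a row contraction. Since $\Psi$ leaves each $J\N_j$ invariant, we also have
\begin{equation}\label{E:W}
\bR=JW+W^*J^*,
\end{equation}
where $W$ preserves levels, types, and trees and is invertible on $\N_j$ for $j<k$.

By \eqref{E:W}, for $j<k$ the level $j+1$ components of the spaces $R_i\F_j$ span $\F_{j+1}^+$, and those of the spaces $R_i^*\F_j$ span $\F_{j+1}^-$. By induction and a dimension count, $p\mapsto p(R)\omega=\sum_ap_a(R)\omega_a$ is a bijection from the $1\times\nu$ matrices over $\P_j$ onto $\F_0\oplus\dots\oplus\F_j$, for each $j\leq k$. Write $\hat v$ for the row of polynomials corresponding to $v\in\K$. If $v$ lies in tree $a$, only entry $a$ of $\hat v$ can be nonzero. For $y\in\bigoplus\N_j$, let $\hat y$ be the $(m+1)\times\nu$ matrix obtained by applying this to each of the $m+1$ components. Then
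\begin{equation}\label{E:rec}
\bx\hat y=\widehat{\bR y}\qquad(y\in\N_j,\ j<k),
\end{equation}
as both sides have degree at most $k$ and agree at $(R,\omega)$.

Finally, put $f(y)=\Psi(1-J^*)^{-1}y$ and $F_y=\widehat{f(y)}$. From \eqref{E:lap},
\begin{equation}\label{E:f}
(1-\bR)f(y)=\Psi^{-1}(1-J)\Phi y.
\end{equation}
A sum over a subspace, as in the next lemma, will always mean a sum over an orthonormal basis. All such summands are sesquilinear, so the choice of basis is immaterial. The lemma is an identity of Christoffel--Darboux type.

\begin{lemma}\label{L:CD}
Let $\beta_j=g^{-j}\sum_{v\in\F_j}\hat v^*\hat v$ and $\Lambda_j=\sum_{y\in\N_j}F_y^*(1-\bx)F_y$. Then $\Lambda_k=1$ if $d$ is odd, and $\Lambda_k=1-\beta_k$ if $d$ is even.
\end{lemma}

\begin{proof}
For a level-preserving operator $A$, put $[A]_j=\sum_{y\in\N_j}\hat y^*\widehat{Ay}$. Then $\sum_{y\in\N_j}\widehat{Ay}^{\,*}\widehat{By}=[BA^*]_j$. We use a basis consisting of sources and targets. Note that $\hat y^*\hat z=0$ if $y,z$ have opposite types, and $\hat y^*\bx\hat z=0$ if they have the same type. In particular $\Lambda_0=[\Psi^2]_0=[\Phi]_0$.

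For $j\geq1$ and $y\in\N_j$ we have $F_y=\widehat{\Psi y}+F_{J^*y}$. Expand $\Lambda_j$ accordingly. The terms involving only $F_{J^*y}$ sum to $\Lambda_{j-1}$, because $J^*:\N_j\to\N_{j-1}$ is a coisometry. The terms involving only $\widehat{\Psi y}$ sum to $[\Phi+\Phi']_j$. For the cross terms, \eqref{E:rec} and \eqref{E:f} give
$$(1-\bx)F_{J^*y}=\big(\Psi^{-1}\Phi J^*y\big)^{\wedge}-\big(\Psi^{-1}\Phi'y\big)^{\wedge}.$$
The first vector on the right has type opposite to $\Psi y$. So the cross terms sum to $-[\Psi^{-1}\Phi'\Psi]_j=-[\Phi']_j$ plus its adjoint, and
$$\Lambda_j=\Lambda_{j-1}+[\Phi]_j-[\Phi']_j.$$

For $j<k$ we have $[\Phi]_j=g^{-j-1}(m+m)\sum_{v\in\F_j}\hat v^*\hat v=\beta_j$. For odd $d$ also $[\Phi]_k=\beta_k$, since $\widehat{Cb_j}^{\,*}\widehat{Cb_j}=\hat b_j^*\hat b_j$. For even $d$, $[\Phi]_k=0$. For $j\geq1$, the targets contribute $g^{-j}\sum_{v\in\F_j^+}\hat v^*\hat v$ to $[\Phi']_j$, and the sources contribute $mg^{-j}\cdot m^{-1}\sum_{v\in\F_j^-}\hat v^*\hat v$. Hence $[\Phi']_j=\beta_j$. As $\beta_0=1$, the lemma follows.
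\end{proof}

\section{Gluing the trees}\label{S:glue}

If $d$ is odd, let $\H=\K$ and consider invertible maps $U:\F_k\to\F_k$. If $d$ is even, let $\H=\F_0\oplus\dots\oplus\F_{k-1}\oplus\F_k^-$ and consider invertible maps $U:\F_k^+\to\F_k^-$. We call $U$ \textit{admissible} if it maps tree $a$ to tree $a+1$ for every $a$. In both cases
$$\dim\H=\nu N_m(d)/2.$$
Let $\Sigma$ be the space of sources in $\ran\Psi$. It is contained in $\C^m\otimes\H$ and contains $\C^m\otimes\F_j$ for $j<k$. If $m=1$, it is all of $\H$.

\begin{lemma}\label{L:glue}
Each admissible unitary $U$ determines a row contraction $T$ on $\H$ and a self-adjoint $Q\in\M_\nu(\P_d)$ with the following properties.
\begin{enumerate}
\item $Q(S)\leq1$ for every row contraction $S$, and $Q(T)\omega=\omega$.
\item $Q_{ab}=0$ unless $a-b\equiv\pm1\pmod\nu$.
\item If $S$ is a row contraction on $\H'$ and $Q(S)\xi=\xi$, then there is a linear map $V:\H\to\H'$ with $V\omega_a=\xi_a$ for all $a$, such that
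$$S^*V=(1\otimes V)T^*\ \text{ on }\H,\qquad S(1\otimes V)=VT\ \text{ on }\Sigma.$$
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Odd degree.} Let $\Theta=\left(\begin{smallmatrix}0&CU^*\\UC^*&0\end{smallmatrix}\right)$ on $\N_k$, extended by zero. Then $\Theta$ is a self-adjoint partial isometry, and $\Phi=\kappa\Theta^2$ on $\N_k$. Define
$$\bT=\bR+\kappa\Psi^{-1}\Theta\Psi^{-1},\qquad Q=-\sum_{y\in\N_k}F_y^*(1-\bx)F_{\Theta y}.$$
Property (2) holds because $\Theta$ maps tree $a$ into the span of trees $a\pm1$. Since $J\Theta=0$, \eqref{E:lap} gives
$$\Psi(1-\bT)\Psi=(1-J)(\Phi-\kappa\Theta)(1-J^*)\geq0.$$
So $T$ is a row contraction. Moreover $\bT f(y)=f(y)$ for $y\in(1+\Theta)\N_k$, because $(\Theta^2-\Theta)(1+\Theta)=0$. With $A=(1+\Theta)^{1/2}$, Lemma \ref{L:CD} gives
\begin{equation}\label{E:odd}
1-Q=\sum_{y\in\N_k}F_{Ay}^*(1-\bx)F_{Ay}.
\end{equation}
As $\bT=\bR$ below level $k$, we have $\hat v(T)\omega=v$ for $v\in\K$. Now (1) follows from \eqref{E:odd}.

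For (3), put $Vv=\hat v(S)\xi$, and let $\mathcal Y$ be the subspace on which $\bS V=V\bT$. By \eqref{E:rec}, $\mathcal Y$ contains $\N_j$ for $j<k$. For $y\in(1+\Theta)\N_k$, \eqref{E:odd} and $1-\bS\geq0$ give $\bS Vf(y)=Vf(y)$. Thus $f(y)\in\mathcal Y$, and therefore $\Psi y\in\mathcal Y$. The symmetry that is $1$ on sources and $-1$ on targets anticommutes with $\bS,\bT,\Theta$ and commutes with $V,\Psi$. It therefore preserves $\mathcal Y$, so $\mathcal Y$ also contains $\Psi(1-\Theta)\N_k$. Hence $\mathcal Y\supseteq\ran\Psi=\Sigma\oplus\H$, which is (3).

\textit{Even degree.} Let $\pi:\K\to\H$ be the identity on $\H$ and $U$ on $\F_k^+$. Define
$$\bT=\pi\bR\pi^*,\qquad Q=g^{-k}\sum_{v\in\F_k^+}\big(\widehat{Uv}^{\,*}\hat v+\hat v^*\widehat{Uv}\big).$$
Property (2) is clear. The targets in $\ran\Psi$ form the space $\F_0\oplus\dots\oplus\F_{k-1}\oplus\F_k^+$, so $\pi$ maps $\ran\Psi$ isometrically onto $\Sigma\oplus\H$. Since $\bR$ is supported on $\ran\Psi$, the tuple $T$ is a row contraction, and $\bT\pi=\pi\bR$ on $\ran\Psi$. It follows by induction on the level that $\hat v(T)\omega=\pi v$. Lemma \ref{L:CD} gives
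\begin{equation}\label{E:even}
1-Q=\sum_{y\in\N_k}F_y^*(1-\bx)F_y+g^{-k}\sum_{v\in\F_k^+}(\hat v-\widehat{Uv})^*(\hat v-\widehat{Uv}).
\end{equation}
For $y\in\N_k$ we have $\bR f(y)=f(y)$ by \eqref{E:f}. So every term of \eqref{E:even}, evaluated at $T$, annihilates $\omega$. This proves (1).

If $Q(S)\xi=\xi$, the second sum in \eqref{E:even} shows that $V\pi v=\hat v(S)\xi$ gives a well-defined map $V$ on $\H$. The identity $\bS V\pi=V\pi\bR$ holds below level $k$ by \eqref{E:rec}. It holds on $f(y)$ for $y\in\N_k$ by the first sum in \eqref{E:even}. So it holds on $\ran\Psi$, and $\bS V=V\bT$ on $\Sigma\oplus\H$.
\end{proof}

\section{Rigidity}\label{S:rigid}

It remains to choose $U$ so that the map $V$ in Lemma \ref{L:glue} must be injective. For $m=1$ this amounts to the irreducibility of $T$. For $m\geq2$ it takes more, because $\Sigma$ is a proper subspace. Let $P\in B(\H)$ be the identity if $m=1$, and the projection onto $\F_0\oplus\dots\oplus\F_{k-1}$ if $m\geq2$. In either case $\C^m\otimes\ran P\subseteq\Sigma$.

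\begin{lemma}\label{L:rigid}
Suppose $m\geq2$ or $d\geq3$. There is an admissible unitary $U$ for which the only solutions $G\in B(\H)$ of
\begin{equation}\label{E:sys}
GT=T(1\otimes G)\ \text{ on }\Sigma,\qquad P(GT_i^*-T_i^*G)=0\quad(1\leq i\leq m)
\end{equation}
are the scalars.
\end{lemma}

\begin{proof}
Write $\H=\H_o\oplus\H_c$. Here $\H_o=\bigoplus_{j<r}\F_j$, while the \textit{core} $\H_c$ is $L$ for odd $d$ and $L\oplus\F_k^-$ for even $d$. Let $T_i^o$ be the compression of $R_i$ to $\F_0\oplus\dots\oplus\F_r$, extended by zero. Then $T=T^o+T^c$, where $T^c$ is supported on the core and
\begin{align*}
T^c&=\kappa\Psi^{-1}UC^*\Psi^{-1}&&(d\text{ odd}),\\
T^c&=UJW\text{ on }\C^m\otimes L,\qquad T^c=W^*J^*\text{ on }\C^m\otimes\F_k^-&&(d\text{ even}).
\end{align*}

\textit{Step 1: passing to a limit.} These formulas make sense for any admissible invertible $U$. For such $U$, replace $T_i^*$ in \eqref{E:sys} by $T_i^{o*}+Y_i$, where $Y_i$ is given by the formula for $T_i^{c*}$ with $U^{-1}$ in place of $U^*$. We get a linear system for $G$ whose coefficients are rational in $U$, and scalars always solve it. It has no other solutions exactly when some minor of a certain fixed size is nonzero. A product of unitary groups is Zariski dense in the corresponding product of general linear groups. So it suffices to find one admissible invertible $U$ for which the solutions are scalar.

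Fix an admissible invertible $U_0$, and from now on let $T^c$ and $Y_i$ refer to $U_0$. For odd $d$, take $U=sU_0$. For even $d$, take $U=s^2U_0$, and conjugate by the operator equal to $s^{-1}$ on $\F_k^-$ and to $1$ on the other levels; this preserves $\Sigma$, $P$, and $T^o$. In both cases we obtain the system for $T^o+sT^c$ and $T_i^{o*}+s^{-1}Y_i$. Divide the first equation by $s$ and let $s\to\infty$. The limiting system is
\begin{equation}\label{E:lim}
GT^c=T^c(1\otimes G)\ \text{ on }\Sigma,\qquad P(GT_i^{o*}-T_i^{o*}G)=0.
\end{equation}
Rank is lower semicontinuous, so it is enough to choose $U_0$ such that \eqref{E:lim} has only scalar solutions.

\textit{Step 2: the choice of $U_0$.} Let $Z$ be the cyclic shift $b_j\mapsto b_{j+1}$ on $L$. It maps tree $a$ to tree $a+1$.

Suppose $d$ is odd. The space $\ran C$ reduces $\Psi$ and lies in its range, and $\Psi$ is invertible on the targets. So we can choose $U_0$ with $T^c=ZC^*$. Put $\rho=1$ on $\H_c$.

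Suppose $d$ is even. Identify $\F_k^-$ with $\C^m\otimes L$ by the tree-preserving isomorphism $x_j^*v\mapsto e_j\otimes W^*v$, and give it the inner product of $\C^m\otimes L$. This does not affect \eqref{E:lim}. We can choose $U_0$ so that, for $v\in L$,
$$T_i^cv=e_i\otimes Z_iv,\qquad T_i^c(e_j\otimes v)=m^{-1/2}\delta_{ij}v,$$
where $Z_1=Z$ and $Z_i=Z(1-2E)$ for $i\geq2$. Put $\rho=1\oplus m^{-1}$ on $\H_c=L\oplus(\C^m\otimes L)$.

In both cases we have, on the core,
\begin{equation}\label{E:core}
\sum_iT_i^cT_i^{c*}=1,\qquad\sum_iT_i^{c*}\rho T_i^c=\rho,\qquad\ran T^{c*}\subseteq\Sigma.
\end{equation}
Indeed, $\ran T^{c*}$ is $\ran C$ for odd $d$ and $(\C^m\otimes L)\oplus J\F_r$ for even $d$.

\textit{Step 3: $G$ commutes with the core.} Let $G$ solve \eqref{E:lim}. Applying the first equation to $e_i\otimes v$ with $v\in\H_o$ gives $T_i^cGv=0$. By \eqref{E:core} the $T_i^c$ have no common kernel in $\H_c$, so $G\H_o\subseteq\H_o$. Multiplying the first equation on the right by $T^{c*}$ shows that $G\H_c\subseteq\H_c$, and that $G_c=G|_{\H_c}$ is fixed by the map $\mathcal E(A)=\sum_iT_i^cAT_i^{c*}$.

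We use a standard argument for completely positive maps with a faithful invariant state (cf.\ \cite{BJKW}). Since $G_c$ and $G_c^*$ are fixed by $\mathcal E$,
$$\sum_i[G_c,T_i^c][G_c,T_i^c]^*=\mathcal E(G_cG_c^*)-G_cG_c^*.$$
By \eqref{E:core}, the faithful positive functional $\tr(\rho\,\cdot)$ annihilates the right side. Hence $G_c$ commutes with every $T_i^c$. So does $G_c^*$, by the same argument, and thus $G_c$ also commutes with every $T_i^{c*}$.

\textit{Step 4: $G_c$ is scalar.} We claim that $G_c$ leaves $L$ and $L_0$ invariant and commutes with $Z$ on $L$.

If $m\geq2$ and $d$ is odd, this follows from $Z=T_1^c+T_2^c$ and $E=T_2^{c*}T_2^c$. If $m\geq2$ and $d$ is even, then $L$ is the eigenspace of $T_1^{c*}T_1^c$ for the eigenvalue $1$, and $m^{1/2}(T_i^c)^2|_L=Z_i$. So $G_c|_L$ commutes with $Z_1$ and $Z_2$, hence with $Z$ and $E$.

If $m=1$, then $r\geq1$ and $P=1$. So $G$ commutes with $T^{o*}$, as well as with the projection $P_c$ onto $\H_c$. By \eqref{E:W}, $T^{o*}$ maps $\H_c$ onto $\F_{r-1}$, and $P_cT^{o*}$ maps $\F_{r-1}$ onto $\F_r^-=L_0$. Hence $G$ leaves $L_0=\ran P_c(T^{o*})^2P_c$ invariant. Also $G_c$ commutes with $(T^c)^{d-2r}$, which restricts to $Z$ on $L$, and the spaces $Z^jL_0$ span $L$. This proves the claim.

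Since $2h-1\leq l$, we have $L_0\cap Z^{1-h}L_0=\C b_1$. So $G_cb_1=cb_1$ for some scalar $c$. The vector $b_1$ is cyclic for the operators $T_i^c$ on $\H_c$, so $G_c=c$.

\textit{Step 5: $G$ is scalar.} The operator $G_0=G-c$ vanishes on $\H_c$ and has range in $\H_o\subseteq\ran P$. The second equation of \eqref{E:lim} becomes $G_0T_1^{o*}=PT_1^{o*}G_0$, so $\ker G_0$ is invariant under $T_1^{o*}$. For $1\leq j\leq r$, the component of $T_1^{o*}$ from $\F_j$ to $\F_{j-1}$ is surjective, being the adjoint of the injective map $v\mapsto JW(e_1\otimes v)$. Its only other component on $\F_j$ lands in $\F_{j+1}$, and that is absent for $j=r$. As $\ker G_0\supseteq\F_r$, downward induction gives $\ker G_0\supseteq\F_j$ for all $j\leq r$. Thus $G_0=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lower} when $m\geq2$ or $d\geq3$]
Take $U$ from Lemma \ref{L:rigid} and the corresponding $Q$ from Lemma \ref{L:glue}. Property (1) gives $\max\sigma(Q(x))=1$. When $\nu$ is even, property (2) gives the form \eqref{E:off} once the even indices are listed first.

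Suppose $Q(S)\xi=\xi\neq0$. Let $V$ be as in (3), and put $G=V^*V\neq0$. Taking adjoints in (3) gives $V^*S=T(1\otimes V^*)$. So on $\Sigma$ we have
$$GT=V^*S(1\otimes V)=T(1\otimes G).$$
In particular $(GT_i-T_iG)P=0$, and taking adjoints gives the second equation of \eqref{E:sys}. Hence $G$ is a nonzero scalar and $V$ is injective. Therefore $S$ acts on a space of dimension at least $\dim\H=\nu N_m(d)/2$.
\end{proof}

\begin{remark}
The polynomial $Q$ is given by an explicit formula in $U$. The proof shows that every admissible unitary outside a proper algebraic subset works, but it does not single one out.
\end{remark}

\section{Quadratic polynomials in one contraction}\label{S:quad}

When $m=1$ and $d=2$, the operator $T$ above is unitary, so Lemma \ref{L:rigid} fails. We use instead a cyclic shift with one weight smaller than $1$. Here $\nu N_1(2)/2=2\nu$.

\begin{proof}[Proof of Proposition \ref{P:lower} when $m=1$ and $d=2$]
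For $a\in\Z/\nu\Z$, let $\lambda_0=2$ and $\lambda_a=1$ otherwise. Let $\mu_0=0$, let $\mu_{\nu/2}=3$ if $\nu$ is even, and let $\mu_a=1$ for all other $a$. Define a self-adjoint $p\in\M_\nu(\P_2)$ by
\begin{multline*}
\langle p(S)\xi,\xi\rangle=\sum_a\lambda_a^{-1}\big(\|S\xi_{a-1}-\lambda_aS^*\xi_a\|^2+\|\xi_{a-1}\|^2-\|S\xi_{a-1}\|^2\big)\\
+\sum_a\mu_a\big(\|\xi_a\|^2-\|S^*\xi_a\|^2\big).
\end{multline*}
Then $p(S)\geq0$ for every contraction $S$.

Suppose $p(S)\xi=0$ with $\xi\neq0$. Then $S\xi_{a-1}=\lambda_aS^*\xi_a$ and $S^*S\xi_a=\xi_a$ for all $a$, and $SS^*\xi_a=\xi_a$ for $a\neq0$. Put $v_{2a}=\xi_a$ and $v_{2a+1}=S\xi_a$ for $0\leq a<\nu$. The relations say that
\begin{equation}\label{E:cyc}
Sv_j=v_{j+1},\quad S^*v_{j+1}=v_j\quad(0\leq j\leq2\nu-2),\qquad S^*v_0=\tfrac12v_{2\nu-1}.
\end{equation}
So $\gamma_j=\langle v_{i+j},v_i\rangle$ is independent of $i$, and $\gamma_0>0$. For $1\leq j<2\nu$,
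$$\gamma_j=\langle v_{j-1},S^*v_0\rangle=\tfrac12\overline{\gamma_{2\nu-j}}.$$
Applying this twice gives $\gamma_j=0$. Thus $v_0,\dots,v_{2\nu-1}$ are nonzero and orthogonal, and $S$ acts on a space of dimension at least $2\nu$. Conversely, the cyclic shift on $\C^{2\nu}$ with weights $1,\dots,1,\frac12$ satisfies \eqref{E:cyc}, so $p$ has a null vector there. For odd $\nu$ we may therefore take $Q=1-p$.

Now let $\nu$ be even. Expanding the definition gives
$$p=p_0-Zx^2-Z^*x^{*2}+\Delta xx^*,$$
where $p_0$ is a positive invertible scalar matrix, $Z$ is the cyclic shift on $\C^\nu$, and $\Delta=\diag(\lambda_a-\mu_a)$. The only nonzero entries of $\Delta$ are $2$ at $a=0$ and $-2$ at $a=\nu/2$. Some scalar multiple $\Gamma$ of $Z^{\nu/2}\diag((-1)^a)$ is a self-adjoint unitary, and it anticommutes with $Z$, $Z^*$, and $\Delta$. Put
$$A=\tfrac12(p_0+\Gamma p_0\Gamma),\qquad Q=1-A^{-1/2}pA^{-1/2}.$$
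Then $\Gamma$ commutes with $A$ and anticommutes with $p-A$, so it anticommutes with $Q$. Its two eigenspaces have equal dimension, because $Z$ interchanges them. In an eigenbasis of $\Gamma$, the polynomial $Q$ has the form \eqref{E:off}. Finally, $1-Q(S)$ is positive, and it has a null vector exactly when $p(S)$ does.
\end{proof}

\begin{example}
For $\nu=2$ we have $p_0=\diag(1,\frac72)$ and $A=\frac94$. The proof shows that
$$8xx^*-5+4i(x^2+x^{*2})$$
has norm $9$ in $\R_1$. This value is attained at a $4\times4$ contraction and at no smaller one.
\end{example}

\end{document}
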